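\documentclass[a4paper, 12pt, notitlepage]{amsart}
\usepackage[colorlinks]{hyperref}
\usepackage{amssymb, amsfonts, amsthm, amsmath, mathrsfs}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sav}{\operatorname{sav}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
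\newtheorem{proposition}[theorem]{Proposition}

\title[Sandpile profiles]{The cut-off profile for sandpiles on tiling graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10, 60B15, 82C20}
\keywords{Abelian sandpile model, random walk on a group, cut-off window, limit profile}

\begin{document}

\begin{abstract}
The limit profile of the total variation cut-off is determined for sandpile dynamics on every periodic tiling of dimension at least 2, both on the torus and with open boundary on the dilates of any rational polytope. No reflection symmetry is assumed. The window has the order of the number of vertices. With open boundary the profile is an error function, while on a high dimensional torus it can involve a Bessel function instead. For tilings without bridges, the error function law is proved for all finite pieces in dimension at least 5, and for all convex pieces in dimensions 3 and 4. An example shows that convexity cannot be omitted in dimension 3.
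\end{abstract}

\maketitle

\section{Introduction}
In the abelian sandpile model \cite{BTW88}, \cite{D90}, chips are placed on a finite connected graph with a distinguished sink. A non-sink vertex which holds at least as many chips as its degree topples, sending one chip along each of its edges, and chips which reach the sink disappear. A step of the dynamics adds a chip at a uniformly chosen vertex, possibly the sink, and then topples until no vertex can. On the recurrent states this is a random walk on a finite abelian group.

Hough, Jerison and Levine \cite{HJL19} proved cut-off for this walk on $(\zed/m\zed)^2$. Hough and Son \cite{HS21} extended the theorem to periodic tilings, finding a mixing time asymptotic to $\frac{\Gamma}{2} n \log m$ on a piece of side $m$ with $n$ vertices. Their treatment of an open boundary uses the method of images. It requires the tiling to be symmetric in each face of the region, with no edge crossing a face, and in dimension at least 3 it requires the region to be a cube. These results place the transition within $o(n\log n)$ steps. A recent general theorem of Blachar, Hermon and Salez \cite{BHS26} bounds its width, in continuous time, by $O(n\sqrt{\log n})$.

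This article shows that the width has order $n$, finds the mixing time with error $o(n)$, and calculates the limiting shape of the transition. The symmetry hypotheses are removed at the same time.

\subsection{Precise statement of results}
\subsubsection{Convergence of probability measures}
Throughout, $n$ is the number of vertices including the sink, and the dynamics start from a recurrent state. Let $\mu$ be the step distribution on the sandpile group $\sG$, let $\bU$ be the uniform measure, and set
\[
 d_{\TV}(k) = \left\|\mu^{*k}-\bU\right\|_{\TV}, \qquad \chi^2(k) = \left\|\frac{d\mu^{*k}}{d\bU}-1\right\|_{L^2(d\bU)}^2.
\]
Both are non-increasing in $k$. Let $t_{\mix}(\epsilon)$ be the least $k$ with $d_{\TV}(k)\leq \epsilon$.

The profiles which occur are described as follows. Let $\sigma_q=\sigma_{-q}\geq 0$, $q \in \zed$, vanish for large $|q|$, and put $\sigma^2 = \sum_q \sigma_q^2$. Let $Z_0, Z_1, \ldots$ be independent centered Gaussians with $\E|Z_q|^2 = \sigma_q^2$, where $Z_0$ is real and the others are complex and rotation invariant. Put $Z_{-q} = \overline{Z_q}$ and
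\begin{equation}\label{L_def}
 \sL = \int_0^1 \exp\Big(\sum_q e^{-2\pi i q\theta} Z_q - \frac{\sigma^2}{2}\Big)d\theta .
\end{equation}
Thus $\sL$ is the likelihood ratio of $(Z_q + \sigma_q^2 e^{2\pi i q\Theta})_q$ against $(Z_q)_q$, for an independent $\Theta$ uniform on $\bR/\zed$. If only $\sigma_0$ is non-zero, then $\frac12\E|\sL-1| = \erf(\sigma/\sqrt 8)$ and $\E\sL^2 = e^{\sigma^2}$.

\subsubsection{Periodic tiling graphs}
A \emph{tiling} $\sT$ is a connected graph with vertices in $\bR^d$, $d \geq 2$, which is invariant under a full rank lattice $\Lambda$ and has finitely many orbits of vertices and edges. There are two boundary conditions.
\begin{enumerate}
 \item (Torus) The graph is $\bT_m = \sT/m\Lambda$, with one vertex chosen as sink.
 \item (Open boundary) A finite set $\Omega \subset \sT$ is given, and the vertices outside $\Omega$ are merged to form the sink.
\end{enumerate}
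A \emph{rational polytope} is a $d$-dimensional convex polytope $K$ such that $m_1K$ has its vertices in $\Lambda$ for some integer $m_1\geq1$. Let $\Omega_m$ be the set of vertices in the interior of $mK$. Here $m\to\infty$ in a fixed residue class modulo $m_1$, which is no restriction if $m_1=1$.

\subsubsection{Spectral factors}
Let $\Delta\xi(x) = \sum_{y\sim x}(\xi(x)-\xi(y))$. Functions on a set $W\subset\sT$ are extended by 0. Let $\sH(W)$ consist of the non-zero $\xi \in \ell^2(W)$ with values in $[-\frac12,\frac12]$ such that $\Delta \xi$ is integer valued on $W$, and set
\[
 f(\xi) = \sum_x \big(1-\cos 2\pi \xi(x)\big).
\]
Let $F$ be a face of $K$, where $F=K$ is allowed. The open half-spaces which bound $mK$ along the facets containing $mF$ intersect in the \emph{tangent cone} at $mF$. Up to translation by $\Lambda$, this cone does not depend on $m$. Let $W_F$ be the set of vertices in one such cone, so that $W_K=\sT$. Define
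\[
 \gamma_F = \inf_{\xi\in\sH(W_F)} f(\xi), \qquad \Gamma = \max_F \frac{\dim F}{\gamma_F}, \qquad \gamma_0=\gamma_K,\qquad \Gamma_0 = \frac{d}{\gamma_0},
\]
with $\inf \emptyset=\infty$. Under the hypotheses of \cite{HS21}, odd reflection shows that $\Gamma$ and $\Gamma_0$ are the spectral factors defined there.

Call $F$ \emph{dominant} if $\dim F = \Gamma\gamma_F$. Let $\Lambda_F$ be the lattice of vectors of $\Lambda$ parallel to $F$, and let $\vol(F)$ be the volume of $F$ divided by the covolume of $\Lambda_F$. For $F$ dominant, let $\kappa_F$ be the number of minimizers of $f$ in $\sH(W_F)$, counted modulo 1 and modulo translation by $\Lambda_F$. Let $\kappa(q)$ be the number of minimizers in $\sH(\sT)$, counted in the same way, whose \emph{charge} $\sum_x\Delta\xi(x)$ equals $q$. By Lemma \ref{minimizer_lemma}, $\kappa_F$ and $\sum_q\kappa(q)$ are finite and positive.

\subsubsection{Statement of results}

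\begin{theorem}\label{polytope_theorem}
Let $\sT$ be any tiling and $K$ any rational polytope. Fix $s \in \bR$ and let $k = \lfloor \frac n2(\Gamma \log m+s)\rfloor$. With open boundary on $\Omega_m$,
\[
 d_{\TV}(k) \to \erf\left(\frac{\sigma(s)}{\sqrt8}\right), \qquad \sigma(s)^2 = \sum_{F \text{ dominant}} \kappa_F \vol(F)\, e^{-\gamma_F s},
\]
and $\chi^2(k)\to e^{\sigma(s)^2}-1$. In particular, for $0<\epsilon<1$,
\[
 t_{\mix}(\epsilon) = \frac n2\left(\Gamma\log m + s_\epsilon\right)+o(n), \qquad \text{where } \erf\big(\sigma(s_\epsilon)/\sqrt8\big)=\epsilon.
\]
\end{theorem}

\begin{theorem}\label{torus_theorem}
Let $\sT$ be any tiling. Fix $s\in\bR$ and let $k = \lfloor \frac n2(\Gamma_0 \log m+s)\rfloor$. On $\bT_m$,
\[
 d_{\TV}(k)\to \tfrac12\E|\sL-1|, \qquad \chi^2(k)\to \E\sL^2-1,
\]
where $\sL$ is formed with $\sigma_q^2 = \kappa(q)e^{-\gamma_0 s}$. If $d\leq4$ then $\kappa(q)=0$ for $q\neq0$, and the first limit is $\erf(\sigma/\sqrt 8)$.
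\end{theorem}

In both theorems the limit is the distance between a standard Gaussian vector of fixed dimension and its shift by an independent vector of length $\sigma$. It passes continuously from 1 to 0 as $s$ increases, so the window has order exactly $n$. The profile can detect the boundary condition even when the leading term does not.

\begin{cor}\label{bessel_cor}
Let $\sT=\zed^d$ with $d$ sufficiently large, let $k = \lfloor \frac n2(\Gamma_0 \log m+s)\rfloor$ and let $\sigma^2 = 2e^{-\gamma_0s}$. On the open cube of side $m$, $d_{\TV}(k)\to\erf(\sigma/\sqrt8)$. On the torus of side $m$,
\begin{equation}\label{bessel}
 d_{\TV}(k) \to \frac12\int_0^\infty \left|e^{-\sigma^2/2}I_0(\sigma \rho)-1\right|\rho e^{-\rho^2/2}d\rho,
\end{equation}
where $I_0$ is the modified Bessel function. As $\sigma\to0$ the first limit has order $\sigma$ and the second has order $\sigma^2$.
\end{cor}

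For a general domain the location of the cut-off depends on the details of the boundary. The next theorem shows that the $L^2$ distance still determines the whole profile. Recall that a bridge is an edge whose removal disconnects the graph. Some hypothesis of this kind is needed, since a set of pendant vertices has trivial sandpile group.

\begin{theorem}\label{shape_theorem}
Let $\sT$ be a tiling with no bridge. If $d\geq5$, let $\Omega$ be any finite subset of $\sT$. If $d=3$ or $4$, let $\Omega$ be any finite set which is the intersection of $\sT$ with a convex set. With open boundary, as $n\to\infty$, uniformly in $\Omega$ and in $k\geq0$,
\begin{equation}\label{universal}
 d_{\TV}(k) = \erf\left(\sqrt{\tfrac18\log\left(1+\chi^2(k)\right)}\right)+o(1).
\end{equation}
For fixed $0<\epsilon<\frac12$ and large $n$, $t_{\mix}(\epsilon)\asymp n\log n$ and $t_{\mix}(\epsilon)-t_{\mix}(1-\epsilon)\asymp n$.
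\end{theorem}

It is proved in \cite{HS21} that a reflecting boundary does not change the leading term of the mixing time in the plane. For the square lattice this extends to all convex shapes, such as the disk, and to the full profile.

\begin{theorem}\label{square_theorem}
Let $\sT=\zed^2$ and fix $s \in \bR$. On $\bT_m$, and with open boundary on $\zed^2\cap mK$ for any non-empty bounded open convex set $K$,
\[
 d_{\TV}\left(\left\lfloor \frac{n}{2\gamma_0}(\log n+s)\right\rfloor\right)\to\erf\left(\sqrt{\kappa(0)e^{-s}/8}\right).
\]
\end{theorem}

Neither of the last two theorems holds in complete generality.

\begin{theorem}\label{example_theorem}
\begin{enumerate}
\item There is a planar tiling for which the unit square has $\Gamma\geq\frac54\Gamma_0$.
\item There is a tiling of dimension 3 with no bridge, and a sequence of finite subsets with $n\to\infty$, for which (\ref{universal}) is false.
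\end{enumerate}
\end{theorem}

It is left open whether the window is $O(n)$ for every finite subset when $d\leq4$.

\subsection{Discussion of method}
As in \cite{HJL19} and \cite{HS21}, a frequency $\xi$ is studied by breaking $\Delta\xi$ into clusters, each of which causes a saving in the eigenvalue. To see inside the window, these savings must be known with error $o(1/\log n)$, whatever the other clusters may be. Here clusters are separated by a small power of $n$. Near one of them, the contribution of all the others is a harmonic function of bounded $\ell^2$ norm, and the mean value inequality makes it negligible. This replaces van der Corput's method and needs no regularity of the boundary. The result is an upper bound for $\chi^2$ which is asymptotically exact.

The characters of single clusters are then summed to form a statistic, whose limit law is found both under $\bU$ and under $\mu^{*k}$. Its limiting likelihood ratio accounts for all of $\chi^2$, and so it determines the total variation distance. This last step is the idea behind small subgraph conditioning \cite{RW94}, \cite{J95}; a Gaussian version is used for a cut-off profile in \cite[Lemma 8.1]{J26}. On the torus the charges of the clusters must sum to zero, which produces the integral in (\ref{L_def}).

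\subsection{Historical review}
Jerison, Levine and Pike \cite{JLP19} described the eigenvalues of the sandpile chain on a general graph and proved cut-off, with a window estimate, on the complete graph. The constant $\gamma_0=2.868114\ldots$ for $\zed^2$ was calculated in \cite{HJL19}, and spectral parameters of other tilings in \cite{HS21b}. General bounds on windows are given in \cite{BHS26} for abelian groups, and in \cite{PS26} in terms of Poincar\'e constants of the laws of the chain at positive times. They do not locate the transition or give its shape.

The error function profile goes back to the hypercube \cite{DGM90}. Spectral methods for profiles are developed in \cite{T20} and \cite{NO22}. No limit profile for the sandpile chain on a tiling appears to have been obtained before.

\section{Notation and conventions}
Write $e(x)=e^{2\pi ix}$ and $c(x)=\cos2\pi x$. The notation $A\ll B$ means $A=O(B)$. Implied constants may depend on the tiling and on fixed parameters, but not on $n$. Distances are Euclidean, and are taken modulo $m\Lambda$ on the torus. The set of vertices within distance $r$ of $x$ is $B_r(x)$, the union of a set $S$ with its neighbors is $S^+$, and the maximum degree of $\sT$ is $D$.

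For functions on $W$, an equation $\Delta\xi=\nu$ is imposed only on $W$. The Green's function of $W$ with zero boundary values is $G_W$. Write $f(\xi;S)=\sum_{x\in S}(1-c(\xi(x)))$. Since $1-c(x)=\frac12|1-e(x)|^2$,
\begin{equation}\label{lipschitz}
 \left|f(\xi;S)^{1/2}-f(\xi';S)^{1/2}\right|\leq\sqrt2\pi\|\xi-\xi'\|_{\ell^2(S)}.
\end{equation}
Also, $8x^2\leq1-c(x)\leq2\pi^2x^2$ for $|x|\leq\frac12$. Put $c_1=1/(2D^2)$.

\begin{lemma}\label{cost_lemma}
Suppose $|\eta|\leq\frac12$ and $\Delta\eta=\nu-\omega$ on $S$, where $\nu$ is integer valued and $|\omega|\leq\frac12$. Then $f(\eta;S^+)\geq c_1\max\big(\|\nu\|_{\ell^1(S)},\|\omega\|_{\ell^2(S)}^2\big)$.
\end{lemma}
\begin{proof}
Pointwise, $|\nu-\omega|^2\geq\frac14\max(|\nu|,\omega^2)$, while $\sum_S|\Delta\eta|^2\leq4D^2\sum_{S^+}\eta^2\leq\frac{D^2}{2}f(\eta;S^+)$.
\end{proof}
By the maximum principle, an $\ell^2$ function on $W$ is determined by its Laplacian. Hence $\gamma_F\geq c_1$ for every $F$.

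\subsection{Results from classical analysis}
A tiling is roughly isometric to $\zed^d$, so the following standard facts apply; see \cite{B17}, \cite{CG98}, \cite{D99}. A finite set of $N$ vertices contains $\gg N^{1-1/d}$ vertices with a neighbor outside it. If $d=2$, random walk is recurrent and the effective resistance between $x$ and $y$ is $O(\log(2+|x-y|))$. If $u\geq0$ and $\Delta u\leq0$ on $B_r(x)$, $r \geq 1$, then $u(x)\ll r^{-d/2}\|u\|_{\ell^2(B_r(x))}$.

A periodic function of mean zero is the Laplacian of a periodic function. Consequently there are \emph{harmonic coordinates} $H:\sT\to\bR^d$, with $\Delta H=0$ and $H(x)-x$ periodic. The Laplacian of $|H-H(x)|^2$ at $z$ is $-\sum_{y\sim z}|H(y)-H(z)|^2$, which is periodic of negative mean. Adding a periodic function and scaling gives $P$ with $\Delta P=-1$ and $0\leq P(z)\ll1+|z-x|^2$.

Let $W\subset\sT$ be arbitrary, let $h$ vanish off $W$, and suppose $|\Delta h|\leq\varepsilon$ on $W\cap B_r(x)$. Then $|h|+\varepsilon P$ is subharmonic on all of $B_r(x)$, so
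\begin{equation}\label{mean_value}
 |h(x)|\ll r^{-d/2}\|h\|_{\ell^2(B_r(x))}+\varepsilon r^2.
\end{equation}

\section{The Green's function of a tiling}
The first lemma is essentially contained in \cite{HS21}. A short proof is included.

\begin{lemma}\label{tiling_lemma}
\begin{enumerate}
\item If $d\geq3$ then $G_W(x,y)\ll(1+|x-y|)^{2-d}$, uniformly in $W$.
\item If $\xi\in\sH(\sT)$ then $\xi(x)\ll_\xi(1+|x|)^{-(d+1)/2}$. If also $d\leq4$, then $\xi$ has charge 0.
\item The set $\sH(\sT)$ is non-empty.
\item The non-zero eigenvalues of $\Delta$ on $\bT_m$ are $\gg m^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\Lambda$ with $\zed^d$. The Fourier transform turns $\Delta$ into a matrix $\Delta(\theta)$ of trigonometric polynomials, indexed by $\sT/\Lambda$. Its quadratic form is the Dirichlet energy per period of functions with $\xi(x+\lambda)=e(\theta\cdot\lambda)\xi(x)$. Summing differences along paths from $x$ to $x+e_i$ shows that its least eigenvalue is $\gg\|\theta\|^2$, and the kernel of $\Delta(0)$ is the constants. This proves (4). It also shows that $\det\Delta(\theta)\asymp\|\theta\|^2$ and that $\adj\Delta(0)$ is a positive multiple of the all-ones matrix.

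Let $\nu\neq0$ have finite support, and let $j$ be the order of vanishing at 0 of the numerator in
\begin{equation}\label{floquet}
 \Delta(\theta)^{-1}\hat\nu(\theta)=\frac{\adj\Delta(\theta)\,\hat\nu(\theta)}{\det\Delta(\theta)}.
\end{equation}
Thus $j=0$ exactly when $\sum\nu\neq0$. Derivatives of (\ref{floquet}) of order $i$ are $O(\|\theta\|^{j-2-i})$. If $d+j>2$, a dyadic partition of unity and integration by parts show that the inverse transform is $O((1+|x|)^{2-j-d})$. With $j=0$ and the maximum principle, this proves (1). The function (\ref{floquet}) is in $L^2$ exactly when $2(j-2)+d\geq1$, which proves (2).

For (3), let $\nu$ be the second difference of a point mass in the direction $e_1$. Near 0, each entry of (\ref{floquet}) is $\theta_1^2/Q(\theta)+o(1)$ for a definite quadratic form $Q$. This is bounded and discontinuous. The inverse transform is therefore in $\ell^2$ and has infinite support, so its reduction modulo 1 lies in $\sH(\sT)$.
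\end{proof}

\subsection{Derivative estimates in convex domains}
In this subsection $W$ is the intersection of $\sT$ with a convex set, and $\hgt(x)$ is 1 plus the distance from $x$ to the complement of that set. The constants in the next two lemmas do not depend on the set.

\begin{lemma}\label{gradient_lemma}
Let $h$ vanish off $W$, be harmonic on $W\cap B_r(x)$, and satisfy $|h|\leq1$ on $B_r(x)$, where $r$ exceeds the length of every edge. Then $|h(x)|\ll\hgt(x)/r$, and $|h(x)-h(y)|\ll1/r$ for $y\sim x$.
\end{lemma}
\begin{proof}
Assume $r$ is large. Suppose first that $B_{r}(x)\subset W$. By Caccioppoli's inequality the Dirichlet energy of $h$ in $B_{r/2}(x)$ is $O(r^{d-2})$. The differences $h(\cdot+e_i)-h$ are harmonic, so by (\ref{mean_value}) they are $O(1/r)$ near $x$. The periodic function which agrees with $h$ on a fundamental domain at $x$ thus has Laplacian $O(1/r)$, and hence oscillation $O(1/r)$. This proves the second bound in the interior case.

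For the first bound, assume $x\in W$ and $\hgt(x)\leq r$. Compose $H$ with the signed distance to a nearest supporting hyperplane and add a constant. This gives a harmonic $u$ with $u\geq0$ on $W^+$ and $u(x)\ll\hgt(x)$. The function $\Delta(u^2)$ is periodic, with mean negative and bounded away from 0. Hence, for a large constant $A$ and a bounded periodic $\psi\geq0$, the function
\[
 v=|H-H(x)|^2-Au^2+\psi+A'ru
\]
is superharmonic. If $A'$ is large, then $v\geq|H-H(x)|^2$ on $W^+\cap B_r(x)$. The maximum principle on $W\cap B_{r/2}(x)$ gives $|h(x)|\ll v(x)/r^2\ll\hgt(x)/r$.

The second bound now follows from the first when $\hgt(x)$ is bounded. Otherwise apply the interior estimate in a ball about $x$ of radius $\rho\asymp\min(\hgt(x),r)$, on which $|h|\ll\rho/r$.
\end{proof}

\begin{lemma}\label{convex_lemma}
Let $d\geq3$ and let $\nu$ be supported in $W\cap B_r(x)$. If $\sum\nu=0$ or $\hgt(x)\leq r$, then $G_W\nu(z)\ll_r\|\nu\|_1(1+|z-x|)^{1-d}$.
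\end{lemma}
\begin{proof}
Apply Lemma \ref{gradient_lemma} to $G_W(\cdot,z)$, which is $O(|z-x|^{2-d})$ on $B_{|z-x|/2}(x)$.
\end{proof}

\begin{proposition}\label{decay_prop}
If $F$ is a face of a rational polytope, $\dim F\geq1$, and $\xi\in\sH(W_F)$, then $\xi(z)\ll_\xi(1+|z|)^{-(d+1)/2}$.
\end{proposition}
\begin{proof}
Let $W=W_F$ and $\nu=\Delta\xi$, which has finite support. Lemma \ref{tiling_lemma} covers $W=\sT$. For the other faces in dimension $d\geq3$, $\xi=G_W\nu$ and Lemma \ref{convex_lemma} applies. The remaining case is a half-plane invariant under a non-zero $\lambda\in\Lambda$.

By (\ref{mean_value}), $\xi(z)=o(1/|z|)$, and then $\xi(z)=o(\hgt(z)/|z|^2)$ by Lemma \ref{gradient_lemma}. Hence $\sum_{j\in\zed}|\xi(z+j\lambda)|$ is bounded, and $\Xi(z)=\sum_j\xi(z+j\lambda)$ tends to 0 as $\hgt(z)\to\infty$.

In fact $\Xi$ decays exponentially. It is harmonic at large heights. By recurrence, its values above a strip of fixed large width at height $y$ lie between its extreme values on the strip, and so does their limit 0. The strip has bounded diameter modulo $\lambda$, so Lemma \ref{gradient_lemma} bounds the oscillation there and gives
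\[
 \sup_{\hgt\geq y}|\Xi|\ll L^{-1}\sup_{\hgt\geq y-L}|\Xi|.
\]
Taking $L$ to be a large constant proves the claim.

Let $w$ be the restriction of $\Xi$ to a fundamental strip for $\lambda$, perpendicular to the boundary, and put $\zeta(z)=\sum_{j\geq0}(\xi-w)(z-j\lambda)$. Then $\zeta$ is bounded. The function $\nu-\Delta w$ has sum 0 along each orbit of $\lambda$. Therefore $\nu'=\Delta\zeta$ is supported in a perpendicular strip and decays exponentially. By recurrence $\zeta=G_W\nu'$, so
\[
 \xi(z)=w(z)+\sum_x\nu'(x)\big(G_W(x,z)-G_W(x,z-\lambda)\big).
\]
The resistance bound gives $G_W(x,z)\ll\log(2+\min(|x|,|z|))$, so the terms with $|x|>|z|/4$ are negligible. For $|x|\leq|z|/4$, apply Lemma \ref{gradient_lemma} first in $x$ and then in $z$. This bounds the difference by $O(\hgt(x)|z|^{-2}\log|z|)$. Thus $\xi(z)\ll|z|^{-2}\log|z|$.
\end{proof}

\section{The sandpile group and dual group}
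The facts in this section are from \cite{JLP19}. Let $V$ be the vertex set of the finite graph. On the torus put $\Omega=V$. With open boundary, $V$ is $\Omega$ together with the sink, and functions on $\Omega$ are given the value 0 at the sink. Two real functions on $V$ are in the same \emph{class} if their difference is constant modulo 1. The characters of $\sG$, or \emph{frequencies}, are the classes of functions $\xi$ for which $\Delta\xi$ is integer valued. For any real function $\xi$ put $\hat\mu(\xi)=\frac1n\sum_{x\in V}e(\xi(x))$. Its modulus depends only on the class, and
\[
 1+\chi^2(k)=\sum_{\xi\text{ frequency}}|\hat\mu(\xi)|^{2k}.
\]

Fix $k$. Given a recurrent state, let $S\in\zed^V$ be its difference from the initial state, with the entry at the sink chosen so that $\sum S=k$. Let $\E_1$ denote expectation for the chain at time $k$, and $\E_0$ expectation for a uniform state. For the chain, $S$ differs from the vector of added chips by the Laplacian of an integer function. Hence, if $\Delta\zeta$ is integer valued,
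\begin{equation}\label{characters}
 \E_1e(\langle\zeta,S\rangle)=\hat\mu(\zeta)^k,\qquad \E_0e(\langle\zeta,S\rangle)=\hat\mu(\zeta)^k\,\one(\zeta\text{ has class }0).
\end{equation}

\section{Spectral estimates}\label{spectral_section}
Consider a sequence of graphs with $n\to\infty$, and times $k=tn$ with $\tau\log n\leq t\ll\log n$ for a fixed $\tau>0$. Let $b=\min(1,c_1\tau)$, so that $e^{-c_1t}\leq n^{-b}$. Fix an integer $M\geq2/b$, then fix $0<\alpha\leq b/(20dM)$, and set
\[
 R=n^\alpha,\qquad \varepsilon_n=n^{-b/10}.
\]
All statements are for $n$ sufficiently large.

\subsection{Clusters}
A \emph{cluster} is a non-zero function $C:\Omega\to\zed$ whose support is connected when points at distance at most $3R$ are joined. Every integer function splits uniquely into clusters at mutual distance greater than $3R$. Let $U(C)$ be the set of points of $\Omega$ within distance $R$ of $\supp C$. Define the \emph{savings}
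\[
 \sav(C)=\min\left\{f(\eta;U(C)) \,:\, \eta:\Omega\to[-\tfrac12,\tfrac12],\ |\Delta\eta-C|\leq D\varepsilon_n\text{ on }U(C)\right\},
\]
taken to be $\infty$ if there is no such $\eta$. By Lemma \ref{cost_lemma}, $\sav(C)\geq c_1\|C\|_1$.

The support of a cluster with $\|C\|_1=\ell$ is traced by a walk of $2\ell$ steps of length at most $3R$, and its values can be chosen in at most $4^\ell$ ways. So at most $R^{3d\ell}$ such clusters have a given point $x$ in their support. It follows that
\begin{equation}\label{crude}
 \sum_{C:\,x\in\supp C}e^{-c_1t\|C\|_1}\leq n^{-3b/4},\qquad \sum_{C:\,\sav(C)>c_1M}e^{-2t\sav(C)}\leq ne^{-c_1Mt}\leq\frac1n.
\end{equation}

Put $q(C)=\sum C$ on the torus, and $q(C)=0$ with open boundary. The solutions of
\begin{equation}\label{background}
 \Delta\xi_C=C-q(C)/n \qquad\text{on }\Omega
\end{equation}
lie in one class, called the class of $C$. Fix a constant $A$. Say that $C$ is \emph{localized} if $\|C\|_1\leq M$ and a solution, henceforth denoted $\xi_C$, satisfies
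\begin{equation}\label{localized}
 \|\xi_C\|_{\ell^2(\{x:\,\dist(x,\supp C)\geq r\})}\leq A(1+r)^{-1/5}\qquad\text{for all }r\geq0.
\end{equation}
The class of a localized cluster determines $q(C)$, since it determines $\Delta\xi_C$ modulo 1.

\begin{lemma}\label{product_lemma}
Let $\zeta$ be a sum of a bounded number of functions $\xi_C$ with $C$ localized. The following hold uniformly.
\begin{enumerate}
\item $|\hat\mu(\zeta)|^k=(1+o(1))e^{-tf(\zeta)}$. If the class of $\zeta$ is not 0, then $f(\zeta)\geq c_1$, and so $|\hat\mu(\zeta)|^k\leq2n^{-b}$.
\item If the clusters are divided into groups at mutual distance greater than $2R$, with sums $\zeta_i$, then $\hat\mu(\zeta)^k=(1+o(1))\prod_i\hat\mu(\zeta_i)^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\hat\mu(\zeta)=1-\Psi(\zeta)/n$, where $\Psi(\zeta)=\sum_x(1-e(\zeta(x)))$ has real part $f(\zeta)$. Splitting at $r=n^{1/(2d)}$ in (\ref{localized}) and using Cauchy--Schwarz gives $\Psi(\zeta)\ll\|\zeta\|_1\ll n^{1/2-1/(10d)}$. Hence
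\[
 \hat\mu(\zeta)^k=\exp\left(-t\Psi(\zeta)+O(t|\Psi(\zeta)|^2/n)\right)=(1+o(1))e^{-t\Psi(\zeta)}.
\]
Let $\eta$ be the reduction of $\zeta$ to $(-\frac12,\frac12]$, so that $\Delta\eta=\nu-q/n$ with $\nu$ integer valued and $q$ bounded. If $\nu=0$ then $q=0$ and $\zeta$ has class 0. Otherwise Lemma \ref{cost_lemma} gives $f(\zeta)\geq c_1$. This proves (1).

For (2), use
\[
 |\Psi(\zeta+\zeta')-\Psi(\zeta)-\Psi(\zeta')|=\Big|\sum_x(1-e(\zeta(x)))(1-e(\zeta'(x)))\Big|\ll\sum_x|\zeta(x)\zeta'(x)|.
\]
For separated groups this is $O(R^{-1/5})=o(1/t)$, by (\ref{localized}).
\end{proof}

The next lemma says that the rest of a frequency cannot appreciably reduce the savings of a localized cluster.

\begin{lemma}\label{local_lemma}
If $C$ is localized then $\sav(C)\geq f(\xi_C)-O(R^{-1/5})$. If also $\sav(C)\leq c_1M$, then the class of $C$ is not 0.
\end{lemma}
\begin{proof}
Since $f(\xi_C)\ll1$, assume $\sav(C)\ll1$. Let $\eta$ attain the savings and put $h=\eta-\xi_C$. On $U(C)$, $h$ has bounded $\ell^2$ norm and $\Delta h\ll\varepsilon_n$. Let $U'$ be the set of points within distance $R^{1/2}$ of $\supp C$. By (\ref{mean_value}) with $r=R/2$,
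\begin{equation}\label{rigid}
 \eta-\xi_C\ll R^{-d/2}+\varepsilon_nR^2\ll R^{-d/2}\qquad\text{on }U'.
\end{equation}
Thus $\|h\|_{\ell^2(U')}\ll R^{-d/4}$. By (\ref{lipschitz}) and (\ref{localized}), $f(\eta;U')=f(\xi_C)+O(R^{-1/5})$, which proves the first claim. At some point of $(\supp C)^+$, $1\ll|\eta|\leq\frac12$. There $\xi_C$ is bounded away from the integers, whereas $\xi_C=o(1)$ off $U(C)$. This proves the second claim.
\end{proof}

Let $\sP$ be a set of non-zero classes of localized clusters, closed under negation. Its elements are called \emph{atoms}. For each $a\in\sP$ choose a localized cluster $C_a$ of class $a$, in such a way that $C_a$ and $C_{-a}$ have the same support. Write
\[
 \xi_a=\xi_{C_a},\qquad q_a=q(C_a),\qquad w_a=\hat\mu(\xi_a)^k.
\]
A cluster is \emph{good} if it is localized and its class is in $\sP$, and \emph{bad} otherwise. Assume that
\begin{align}
 \sum_{C\text{ bad}}e^{-2t\sav(C)}&\to0, \tag{H1}\\
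 \sum_{a:\,q_a=q}e^{-2tf(\xi_a)}&\to\sigma_q^2<\infty\qquad\text{for each }q. \tag{H2}
\end{align}
These hypotheses are verified in Section \ref{mixing_section}. By Lemma \ref{product_lemma}, $|w_a|\leq2n^{-b}$ and $\sum_{q_a=q}|w_a|^2\to\sigma_q^2$.

\begin{proposition}\label{L2_prop}
Under (H1) and (H2),
\[
 \limsup\big(1+\chi^2(k)\big)\leq\int_0^1\exp\Big(\sum_q\sigma_q^2e(q\theta)\Big)d\theta=\E\sL^2.
\]
\end{proposition}

The equality is a Gaussian integral. The inequality is proved separately for the two boundary conditions. In both, given a frequency $\xi$, choose $\theta\in(-\frac12,\frac12]$ with $\hat\mu(\xi)=e(\theta)|\hat\mu(\xi)|$, and let $\eta$ be the reduction of $\xi-\theta$ to $(-\frac12,\frac12]$ on $\Omega$.

\subsection{Periodic case}
\begin{proof}[Proof of Proposition \ref{L2_prop} on the torus]
Here $n(1-|\hat\mu(\xi)|)=f(\eta)$. Split $\Delta\eta$ into clusters $C_i$. The sets $U(C_i)$ are disjoint, and $\eta$ competes in the definition of each $\sav(C_i)$. So
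\[
 |\hat\mu(\xi)|^{2k}\leq e^{-2tf(\eta)}\leq\prod_ie^{-2t\sav(C_i)}.
\]
The frequency $\xi$ is the sum of the classes of the $C_i$. It is therefore determined by its set of bad clusters and the multiset of classes of its good clusters. Also $\sum_iq(C_i)=0$. By Lemmas \ref{product_lemma} and \ref{local_lemma}, a good cluster of class $a$ contributes a factor at most $u_a=(1+o(1))|w_a|^2$, uniformly in $a$.

The frequencies with no bad cluster thus contribute at most
\[
 \int_0^1\prod_{a\in\sP}\big(1-u_ae(q_a\theta)\big)^{-1}d\theta.
\]
This tends to the claimed bound, because $\max u_a\to0$. The other frequencies contribute at most
\[
 \prod_{a\in\sP}(1-u_a)^{-1}\Big(\exp\Big(\sum_{C\text{ bad}}e^{-2t\sav(C)}\Big)-1\Big)=o(1). \qedhere
\]
\end{proof}

\subsection{Open boundary case}
The phase $\theta$ need not be small. For instance, if every vertex has an even number of edges to the sink, then $\frac12\one_\Omega$ is a frequency with eigenvalue $-1+\frac2n$.

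\begin{proof}[Proof of Proposition \ref{L2_prop} with open boundary]
Now $n(1-|\hat\mu(\xi)|)=f(\eta)+1-c(\theta)$. Let $j(x)=\Delta\one_\Omega(x)$ be the number of edges from $x$ to the sink. Write $j(x)\theta=r(x)+\omega(x)$ with $r(x)\in\zed$ and $-\frac12<\omega(x)\leq\frac12$. Then $\Delta\eta=\nu-\omega$ with $\nu$ integer valued, and
\[
 \xi\equiv\eta+\theta\one_\Omega=G_\Omega(\nu+r)\pmod1.
\]
If $|\theta|\leq\varepsilon_n$, then $r=0$ and $|\omega|\leq D\varepsilon_n$. The preceding proof, applied to the clusters of $\nu$, bounds the contribution of these frequencies by $e^{\sigma^2}+o(1)$.

Suppose $|\theta|>\varepsilon_n$, and let $E=\{x:|\omega(x)|>\varepsilon_n\}$. Since $0\leq j(x)\leq D$, the pair $(r,E)$ takes a bounded number of values. Fix one. Call a cluster of $\nu$ \emph{near} if its support comes within $2R$ of $E$, and \emph{far} otherwise. The function $\eta$ competes in the savings of each far cluster. Apply Lemma \ref{cost_lemma} to the union of $E$ and the supports of the near clusters, to obtain
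\[
 f(\eta)\geq\sum_{C\text{ far}}\sav(C)+\frac{c_1}2\sum_{C\text{ near}}\|C\|_1+\frac{c_1}2\varepsilon_n^2|E|.
\]
Summing over the far clusters gives a bounded factor, as before. By (\ref{crude}), summing over the near clusters gives a factor at most $\exp(|E|n^{-b/2})$. Together with $\exp(-c_1t\varepsilon_n^2|E|)$, the total is $O(\exp(-|E|n^{-b/5}))$.

If $|\theta|<1/(2D)$, then $E$ contains every neighbor of the sink. Hence $|E|\gg n^{1/2}$ and the total is $o(1)$. If $|\theta|\geq1/(2D)$, the remaining factor $e^{-2t(1-c(\theta))}$ is $o(1)$.
\end{proof}

\section{Mixing analysis}\label{mixing_section}

\begin{proposition}\label{profile_prop}
Under (H1) and (H2), $d_{\TV}(k)\to\frac12\E|\sL-1|$ and $1+\chi^2(k)\to\E\sL^2$.
\end{proposition}
\begin{proof}
Under both $\E_0$ and $\E_1$, let $\Theta$ be uniform on $\bR/\zed$ and independent of the state. For $|q|\leq M$ set
\[
 Y_q=e(q\Theta)\sum_{a:\,q_a=q}\overline{w_a}\,e(\langle\xi_a,S\rangle).
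\]
Since $\sum S=k$, each term depends only on the class $a$. Hence $Y_{-q}=\overline{Y_q}$.

Consider a mixed moment of $Y_{q_1},\ldots,Y_{q_j}$. It vanishes unless $\sum q_i=0$. In that case each $\zeta=\sum_i\xi_{a_i}$ in its expansion has integer Laplacian, and (\ref{characters}) applies. Link two atoms if the supports of their clusters are within distance $2R$. An atom is linked to at most $R^{5dM}\leq n^{b/4}$ atoms. Divide $a_1,\ldots,a_j$ into connected blocks $B$, with sums $\zeta_B$. By Lemma \ref{product_lemma}, the corresponding term under $\E_1$ is
\[
 (1+o(1))\prod_B\Big(\hat\mu(\zeta_B)^k\prod_{i\in B}\overline{w_{a_i}}\Big).
\]
The same lemma shows that $\zeta$ has class 0 exactly when every $\zeta_B$ does. Under $\E_0$ only these terms remain.

A block $\{a\}$ or $\{a,-a\}$ has weight $|w_a|^2$. To bound the other blocks use $2|w_aw_{a'}|\leq|w_a|^2+|w_{a'}|^2$. The blocks of size $i\geq3$ have total absolute weight $O(n^{b(i-1)/4-b(i-2)})=o(1)$. The remaining blocks of size 2 have $|\hat\mu(\zeta_B)|^k\leq2n^{-b}$, and so have total absolute weight $O(n^{-3b/4})$. The requirement that distinct blocks be unlinked may be dropped, again with error $O(n^{-3b/4})$.

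Thus the moment under $\E_1$ tends to a sum over partitions into singletons and pairs of opposite charge, in which a block containing the charge $q$ has weight $\sigma_q^2$. Under $\E_0$ only pairs occur. By Wick's formula and the method of moments, $Y=(Y_q)$ converges in law to $Z=(Z_q)$ under $\E_0$, and to $(Z_q+\sigma_q^2e(q\Theta))$ under $\E_1$. The second law has density $\sL$ with respect to the first.

Let $L$ be the density of the state at time $k$ with respect to $\bU$. For a bounded continuous real function $\varphi$,
\[
 \E_0(L-\varphi(Y))^2=1+\chi^2(k)-2\E_1\varphi(Y)+\E_0\varphi(Y)^2.
\]
By Proposition \ref{L2_prop}, the upper limit of the right side is at most $\E(\sL-\varphi(Z))^2$, which can be made arbitrarily small. It follows that $\E_0|L-1|\to\E|\sL-1|$ and $\E_0L^2\to\E\sL^2$.
\end{proof}

\subsection{Polytopes and tori}\label{polytope_section}
The torus is treated as having a single face $K$, with $W_K=\sT$, $\vol(K)=1$ and $\Gamma=\Gamma_0$.

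Local limits are taken as follows. Let $x_i\in\Omega_{m_i}$ with $m_i\to\infty$. Along a subsequence, the distance from $x_i$ to each facet hyperplane either stays bounded or tends to infinity. The facets of the first kind contain every limit point of $x_i/m_i$, so they meet in a face $F$; take $F=K$ if there are none. In a polyhedron, the distance to a non-empty intersection of facets is at most a constant times the sum of the distances to their hyperplanes. Hence $\dist(x_i,m_iF)$ is bounded, and the facets of the first kind are exactly those containing $F$. After translations in $\Lambda$ and a further subsequence, $x_i$ is constant and $\Omega_{m_i}$ eventually agrees with $W_F$ on each fixed ball. In the same way, about points of $W_F$ which are unbounded modulo $\Lambda_F$, the set $W_F$ converges along a subsequence to $W_{F'}$ for a face $F'\supsetneq F$.

\begin{lemma}\label{minimizer_lemma}
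Let $F$ be dominant or equal to $K$. Then $\gamma_F$ is attained, it is an isolated value of $f$ on $\sH(W_F)$, and the minimizers form finitely many orbits under $\Lambda_F$.
\end{lemma}
\begin{proof}
Otherwise there are $\xi_i\in\sH(W_F)$ in distinct orbits with $f(\xi_i)\to\gamma_F$. Choose $x_i$ with $\Delta\xi_i(x_i)\neq0$. If $x_i$ is unbounded modulo $\Lambda_F$, a pointwise limit about $x_i$ lies in $\sH(W_{F'})$ with $F'\supsetneq F$. Fatou's lemma gives $\gamma_{F'}\leq\gamma_F$, which contradicts dominance.

So after translation and passage to a subsequence, $x_i$ is constant and $\xi_i\to\xi\in\sH(W_F)$ pointwise. Then $f(\xi)=\gamma_F=\lim f(\xi_i)$, so the convergence holds in $\ell^2$. As the Laplacians are integer valued, $\Delta\xi_i=\Delta\xi$ for large $i$. Thus $\xi_i=\xi$, a contradiction.
\end{proof}

Take $\tau=\Gamma/(4d)$, and take $M$ so large that $c_1M\geq\gamma_F$ for every dominant $F$. Let $\beta=1/(2d+2)$. For $F$ dominant, a \emph{minimizer of type $F$} is a minimizer on the tangent cone of $mK$ at $mF$. On the torus it is a minimizer on $\sT$, taken modulo $m\Lambda$.

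\begin{lemma}\label{type_lemma}
There are $\epsilon_0>0$, depending only on $\sT$ and $K$, and $r>0$, with the following property. For large $m$, each cluster with $\sav(C)\leq c_1M$ comes within distance $r$ of a face $mF$ such that either
\begin{enumerate}
\item $\Gamma\sav(C)\geq\dim F+\epsilon_0$, or
\item $F$ is dominant, $C$ is the Laplacian of a minimizer of type $F$, and $\Gamma\sav(C)\geq\dim F-\beta/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{minimizer_lemma}, choose $0<\epsilon_0<c_1\Gamma$ so that, for $\eta\in\sH(W_F)$, the inequality $\Gamma f(\eta)\leq\dim F+\epsilon_0$ forces $F$ to be dominant and $\eta$ to be a minimizer.

Suppose $C_i$ is a counterexample with $r=i$ and $m_i\to\infty$. Let $\eta_i$ attain its savings, and take a local limit $W_F$ about a point of $\supp C_i$. Since $R\to\infty$ and $\varepsilon_n\to0$, along a subsequence $\eta_i\to\eta\in\sH(W_F)$ and $C_i\to\Delta\eta$ pointwise. As (1) fails for large $i$,
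\[
 \Gamma f(\eta)\leq\liminf\Gamma\sav(C_i)\leq\dim F+\epsilon_0.
\]
So $F$ is dominant and $\eta$ is a minimizer. If a point of $\supp C_i$ escaped to infinity, Lemma \ref{cost_lemma} would add $c_1\Gamma$ to the left side, which is impossible. Therefore $C_i=\Delta\eta$ for large $i$, and (2) holds. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{polytope_theorem} and \ref{torus_theorem}]
Let $\xi$ be a minimizer of type $F$. Its \emph{center} $x_0$ is the lexicographically first vertex at which $|\xi|$ is largest; this depends only on $\pm\xi$ modulo 1. By Lemma \ref{minimizer_lemma} and Proposition \ref{decay_prop}, $C=\Delta\xi$ is supported within a bounded distance of $x_0$, and uniformly
\[
 \xi(z)\ll(1+|z-x_0|)^{-(d+1)/2}.
\]
Call $\xi$ \emph{deep} if $x_0$ lies in $\Omega_m$, at distance at least $m^{1-\beta}$ from the hyperplanes of the facets not containing $mF$. On the torus all minimizers are deep. Modulo 1, the number of deep minimizers of type $F$ is $(\kappa_F\vol(F)+o(1))m^{\dim F}$. The number of other minimizers of type $F$ with $\supp C\subset\Omega_m$ is $O(m^{\dim F-\beta})$.

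Let $\xi$ be deep. With open boundary, $\xi-\xi_C$ is harmonic on $\Omega_m$. Outside $\Omega_m$ it is $O(m^{-(1-\beta)(d+1)/2})=O(m^{-d/2-1/4})$. The maximum principle gives $\|\xi-\xi_C\|_{\ell^2(\Omega_m)}\ll m^{-1/4}$.

On the torus, let $\varphi=\varphi_0((H-x_0)/m)$, where $\varphi_0$ is smooth, has small support, and equals 1 near 0. Since $H$ is harmonic, $\Delta\varphi\ll m^{-2}$. With the gradient bound of Lemma \ref{gradient_lemma}, this gives $\|\Delta(\varphi\xi)-C\|_2\ll m^{-5/2}$. By Lemma \ref{tiling_lemma}(4), some solution of (\ref{background}) satisfies $\|\varphi\xi-\xi_C\|_2\ll m^{-1/2}$.

In both cases $C$ is localized, for a suitable $A$, and $f(\xi_C)=\gamma_F+O(m^{-1/4})$. Let $\sP$ be the set of classes of these clusters. Two deep minimizers which are distinct modulo 1 differ modulo 1 by at least a fixed amount at some vertex, and both are $o(1)$ at most vertices. So they give distinct classes, and likewise these classes are not 0. Since $e^{-2t\gamma_F}=(1+o(1))m^{-\dim F}e^{-\gamma_Fs}$, (H2) holds with the variances stated in the theorems.

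For (H1), by (\ref{crude}) it suffices to consider $\sav(C)\leq c_1M$. Choose $\alpha$ so small that $R^{3dM}\leq m^{\epsilon_0/2}$. For each $F$, the clusters in case (1) of Lemma \ref{type_lemma} contribute
\[
 \ll m^{\dim F}R^{3dM}m^{-\dim F-\epsilon_0}=o(1).
\]
A bad cluster in case (2) comes from a minimizer which is not deep, so these contribute $O(m^{-\beta/2})$. Now apply Proposition \ref{profile_prop}. The last sentence of Theorem \ref{torus_theorem} follows from Lemma \ref{tiling_lemma}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{bessel_cor}]
By \cite[Theorem 3]{HS21b}, a face of the cube of codimension $j$ has
\[
 \gamma_F=\frac{\pi^2}{2d^2}\Big(1+\frac3{2d}+O_j(d^{-2})\Big),\qquad\text{and, uniformly in $j$,}\qquad \gamma_F\geq\frac{\pi^2}{2d^2+d}.
\]
So for large $d$ only the cube itself is dominant. Let $\xi$ be a minimizer on $\zed^d$ and let $\nu=\Delta\xi$. As $d\to\infty$, $\|\xi\|_2=(1+o(1))/(2d)$. Since $\|\Delta\|\leq4d$, it follows that $\|\nu\|_1\leq\|\nu\|_2^2\leq4$. Then
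\[
 \|\nu\|_2^2=\langle\xi,\Delta\nu\rangle\leq\|\xi\|_2\big(2d\|\nu\|_2+4\sqrt{2d}\big)
\]
forces $\nu=\pm\delta_x$. Thus $\kappa(1)=\kappa(-1)=1$, and no other charge occurs. In this case $\sL=e^{-\sigma^2/2}I_0(2|Z_1|)$, which gives (\ref{bessel}).
\end{proof}

\subsection{Domains of arbitrary shape}
\begin{proof}[Proof of Theorem \ref{shape_theorem}]
Let $x\in\Omega$ be adjacent to the sink. Then $G_\Omega\delta_x(z)\ll(1+|z-x|)^{-(d+1)/2}$, by Lemma \ref{tiling_lemma}(1) if $d\geq5$ and by Lemma \ref{convex_lemma} otherwise. So $f(G_\Omega\delta_x)\leq A_0$, where $A_0$ depends only on $\sT$. These frequencies are non-zero and distinct, compare \cite{BN07}. Indeed, suppose $\delta_x$ or $\delta_x-\delta_y$ is the Laplacian of an integer function. Changing sign if necessary, its maximum is positive. Summing over the set where the maximum is attained shows that this set is attached to the rest of $\sT$ by a bridge. There are thus $\gg n^{1/2}$ such frequencies. Take $\tau=1/(6A_0)$ in Section \ref{spectral_section}.

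Next, for large $n$, every cluster with $\sav(C)\leq c_1M$ satisfies
\[
 G_\Omega C(z)\ll(1+\dist(z,\supp C))^{-(d+1)/2}.
\]
For $d\geq5$ this follows from Lemma \ref{tiling_lemma}(1). For $d=3,4$, suppose the best constant tends to infinity along a sequence with $n \to \infty$. Along a subsequence, $C$ splits into pieces of bounded diameter whose mutual distances tend to infinity, and the height of each piece is bounded or tends to infinity. About a piece of the second kind, the function attaining $\sav(C)$ has a limit in $\sH(\sT)$ whose Laplacian is that piece. The piece therefore has sum 0, by Lemma \ref{tiling_lemma}(2). Lemma \ref{convex_lemma} now applies to every piece and bounds the constant, a contradiction.

Choose $A$ so that all of the clusters just considered are localized, and let $\sP$ consist of all non-zero classes of localized clusters. By Lemma \ref{local_lemma}, every bad cluster has $\sav(C)>c_1M$. So (H1) follows from (\ref{crude}). Put
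\[
 v(t)=\sum_{a\in\sP}e^{-2tf(\xi_a)},
\]
and define $t_*$ by $v(t_*)=1$. The first paragraph gives $t_*\geq\log n/(5A_0)$, and $|\sP|\leq n^2$ gives $t_*\ll\log n$. Since $c_1\leq f(\xi_a)\leq2\pi^2A^2$, the derivative of $-\log v$ lies between two positive constants.

Along any sequence with $k/n-t_*$ bounded and $v(k/n)\to\sigma^2$, Proposition \ref{profile_prop} gives $d_{\TV}(k)\to\erf(\sigma/\sqrt8)$ and $1+\chi^2(k)\to e^{\sigma^2}$. By passing to subsequences, this proves (\ref{universal}) when $k/n-t_*$ is bounded, and it proves the claims about $t_{\mix}$. By monotonicity in $k$, both sides of (\ref{universal}) tend to 1 when $k/n-t_*\to-\infty$, and to 0 when $k/n-t_*\to\infty$.
\end{proof}

\subsection{The square lattice}
\begin{lemma}\label{half_plane_lemma}
Let $W\subset\zed^2$ contain the lattice points of an open half-plane and lie in its closure. Then $f(\xi)\geq1.45$ for all $\xi\in\sH(W)$.
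\end{lemma}
\begin{proof}
First, $\nu=\Delta\xi$ takes both signs. Suppose instead that $\nu\geq0$, so that $\xi\geq0$. Let $u$ be the positive part of the signed distance to the boundary line. It vanishes off $W$ and has $\Delta u\leq0$. If $\varphi$ is a smooth cut-off at scale $r$, then $\Delta(\varphi u)-\varphi\Delta u$ has bounded $\ell^2$ norm and is supported where $|z|\asymp r$. Letting $r\to\infty$ gives $\langle\nu,u\rangle=\langle\xi,\Delta u\rangle$, so both sides are 0. But where $\nu(x)>0$, also $\xi(x)>0$, and either $u(x)>0$ or $\Delta u(x)<0$. This is a contradiction.

Let $|\xi|$ have its maximum $a$ at $x$. Below, the bound $1-c(y)\geq16y^2$ for $|y|\leq\frac14$ is used.

Suppose $a>\frac14$. If $a\geq\frac13$, or if $|\xi|>\frac14$ at a second vertex, then $f(\xi)\geq\frac32$. Otherwise take $y\neq x$ with $|\Delta\xi(y)|\geq1$. Cauchy--Schwarz gives $\sum_{z\neq x}\xi(z)^2\geq(1-a)^2/19$. Hence
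\[
 f(\xi)\geq1-c(a)+\tfrac{16}{19}(1-a)^2\geq1+\tfrac9{19},
\]
because the middle expression increases on $[\frac14,\frac13]$.

Suppose $a\leq\frac14$. Let $\psi$ equal the sign of $\nu$ on a subset of its support, and 0 elsewhere. Since $\langle\psi,\nu\rangle=\langle\Delta\psi,\xi\rangle$,
\[
 f(\xi)\geq16\|\xi\|_2^2\geq16\,\langle\psi,\nu\rangle^2/\langle\psi,\Delta^2\psi\rangle.
\]
The entries of $\Delta^2$ on $\zed^2$ are 20 on the diagonal, $-8$ for neighbors, and between 0 and 2 otherwise. Three points of the support give $f(\xi)\geq\frac{144}{96}$. Two non-adjacent points give $f(\xi)\geq\frac{64}{44}$. Two adjacent points with $\langle\psi,\nu\rangle\geq3$ give $f(\xi)\geq\frac{144}{56}$.

This leaves $\nu=\delta_x-\delta_y$ with $x\sim y$. Here $\xi(x)-\xi(y)$ is the effective resistance between $x$ and $y$, with the complement of $W$ wired. If the edge $xy$ is not normal to the boundary line, it is a side of a unit square contained in $W$. If it is normal, one endpoint has all four neighbors in $W$. Wiring all other vertices bounds the resistance below by $\frac5{12}$ or $\frac7{16}$, respectively. By convexity, $f(\xi)\geq2(1-c(\frac5{24}))>1.48$.
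\end{proof}

\begin{proof}[Proof of Theorem \ref{square_theorem}]
The torus is covered by Theorem \ref{torus_theorem}. For the convex set, follow Section \ref{polytope_section} with $\Gamma=\Gamma_0$. A minimizer on $\zed^2$ is now deep if its center lies in $mK$ at distance at least $m^{1-\beta}$ from the boundary. As before, the deep minimizers give $(\kappa(0)+o(1))n$ atoms, and (H2) holds with $\sigma^2=\kappa(0)e^{-s}$.

Call $x$ \emph{$r$-exceptional} if two outer normals of $mK$, at points within distance $r$ of $x$, make an angle greater than $1/r$. Such points are joined by a boundary arc of length $O(r)$, and the normal turns through $2\pi$ in total. So there are $O_r(1)$ exceptional vertices. About vertices $x_i$ at bounded distance from the boundary which are not $i$-exceptional, every local limit is a set of the kind in Lemma \ref{half_plane_lemma}.

The proof of Lemma \ref{type_lemma} therefore gives an $r$ such that each cluster with $\sav(C)\leq c_1M$ is of one of three kinds. It may satisfy (1) or (2) of that lemma with $F=K$; these are handled as before. It may contain an $r$-exceptional vertex; these contribute $o(1)$ to (H1), by (\ref{crude}). Or it comes within $r$ of the boundary and has $\sav(C)\geq1.44$; these contribute $O(m^{1-1.44\Gamma_0}R^{6M})$. By \cite{HJL19}, $\gamma_0<2.869$, so $1.44\Gamma_0>1$. Thus (H1) holds when $\alpha$ is small, and Proposition \ref{profile_prop} applies.
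\end{proof}

\appendix
\section{Two examples}

\begin{proof}[Proof of Theorem \ref{example_theorem}(1)]
Subdivide each horizontal edge of the square lattice by $J$ points. Place a vertex at the center of each square and join it to the $J$ points on the top side. Let $F$ be the top side of the unit square. In $W_F$, a center $x$ in the highest row has all of its neighbors outside $W_F$. So $\delta_x/J\in\sH(W_F)$, and $\Gamma\geq J^2/(2\pi^2)$.

Suppose $\xi\in\sH(\sT)$ has $f(\xi)\leq5\pi^2/J^2$, and let $J$ be large. Then $\|\xi\|_2^2\leq(\frac52+o(1))/J^2$ and $\|\Delta\|\leq(1+o(1))J$, so $\nu=\Delta\xi$ has $\|\nu\|_2^2\leq2$. Since $\xi$ is small, $\nu$ vanishes at the vertices of degree at most 4. By Lemma \ref{tiling_lemma}(2), $\nu=\delta_x-\delta_{x+\lambda}$ for a center $x$ and some $\lambda\neq0$ in $\Lambda$. The numerator in (\ref{floquet}) then vanishes only to first order, so $\xi\notin\ell^2$. This contradiction shows $\Gamma_0\leq2J^2/(5\pi^2)$.
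\end{proof}

In the second example, all of the slow frequencies share one long range component. It plays the role which charge neutrality plays on the torus.

\begin{proof}[Proof of Theorem \ref{example_theorem}(2)]
Fix a large $J$. Form $\sT$ by attaching $J$ triangles to each point of $\zed^3$, each triangle having two new vertices. A function harmonic at both new vertices is constant on the triangle. So the Green's function $g$ of $\sT$ with pole 0 is that of $\zed^3$, extended to be constant on triangles.

\emph{The domain.} Let $y_i=(i,0,0)$. Let $O$ consist of the points of the box $\{0,\ldots,\ell\}\times\{-1,0,1\}^2$ other than $y_1,\ldots,y_\ell$, their triangles, and the new vertices attached to $y_1$. Thus $y_1,\ldots,y_\ell$ is a dead end passage in $\sT\setminus O$. Let $u=G_{\sT\setminus O}\delta_{y_1}$, and let $v$ be its restriction to the passage and its triangles. Then $u(y_1)\asymp1/J$ and $\frac16\leq u(y_{i})/u(y_{i-1})\leq\frac15$ for $2\leq i\leq\ell$. So $J^{-2}\ll f(v)\ll J^{-1}$, with absolute constants.

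Outside the box, $u$ is $u(y_\ell)$ times the Green's function of the complement of the box, with pole $y_{\ell+1}$. Let $p$ be $u(y_\ell)$ times the probability that random walk from $y_{\ell+1}$ never hits the box. This probability is $\gg1/\ell$, by gambler's ruin in the first coordinate, so $\log(1/p)\asymp\ell$. Writing the Green's function in terms of $g$ and the hitting distribution of the box gives
\[
 u(z)=v(z)+pg(z)+O\big(p\ell^4(1+|z|)^{-2}\big).
\]

Let $\ell\to\infty$. Take $m=\lceil A_1p^{-2}\rceil$ for a large constant $A_1$, and $N=\lfloor m^{1/10}\rfloor$. Put $z_i=(0,i\lfloor m^{1/2}\rfloor,0)$ for $1\leq i\leq N$. Let $\Omega$ be the part of $\sT$ attached to $[-m,m]^3$, with the sets $O+z_i$ removed. Define
\[
 \Phi=pG_\Omega\delta_0,\qquad \xi_i=G_\Omega\delta_{y_1+z_i}-\Phi.
\]
The function $\psi=u(\cdot-z_i)-pg$ has the same Laplacian on $\Omega$ as $\xi_i$. It is $O(m^{-19/10})$ outside the cube and $O(1/m)$ on the removed sets. By the maximum principle, $|\psi-\xi_i|\ll m^{-19/10}+m^{-1}\sum_yg(\cdot-y)$, where $y$ runs over the $O(N\ell)$ points of the boxes. This has norm $O(\ell m^{-2/5})$ in $\ell^2(\Omega)$. Since $\|g(\cdot-z_i)-g\|_2\ll|z_i|^{1/2}\ll m^{3/10}$,
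\[
 \|\xi_i-v(\cdot-z_i)\|_2\ll m^{-1/5}.
\]
The same argument gives $\Phi=p(g+O(1/m))$, up to an error $o(1)$ in $\ell^2$. So $\|\Phi\|_2\geq1$ if $A_1$ is large, and
\begin{equation}\label{far_field}
 \min_{\theta\in\bR}\|\Phi-\theta\|_{\ell^2(\{z\in\Omega:\,|z|>m^{7/10}\})}\gg1.
\end{equation}

\emph{The hypotheses.} Fix $\sigma>0$ and choose $k=tn$ with $2Ne^{-2tf(v)}\to\sigma^2$. Then $t\gg J\log n$ with an absolute constant. In Section \ref{spectral_section}, put $q(C)=\sum C$ and replace (\ref{background}) by $\Delta\xi_C=C-q(C)p\delta_0$. Lemma \ref{local_lemma} still holds, since $p\leq\varepsilon_n$. Lemma \ref{product_lemma} still holds, since $\nu=0$ and $q\neq0$ would give $\eta=-q\Phi$ and $f(\eta)\geq8$. Take as atoms the classes of $\pm\xi_i$, which have charges $\pm1$. Then (H2) holds with $\sigma_{\pm1}^2=\sigma^2/2$.

For (H1), there are at most $n^2$ clusters with $\sav(C)\leq c_1M$. Those with $\sav(C)\geq1-c(\frac1{20})$ are negligible when $J$ is large. For the rest, the function $\eta$ attaining the savings has $|\eta|<\frac1{20}$ on $U(C)$. Then $C$ vanishes at the new vertices, and $\eta$ is constant up to $O(\varepsilon_n)$ on each triangle in $U(C)$. As $\frac{12}{20}<1$, $C$ also vanishes at all lattice points other than the $y_1+z_i$. So $C=j\delta_{y_1+z_i}$, which is localized, and $|jv|\leq\frac1{20}+o(1)$ by (\ref{rigid}). If $|j|\geq2$, then $f(jv)\geq\frac{16}{\pi^2}f(v)$. By Lemma \ref{local_lemma}, these clusters contribute $O(N^{1-16/\pi^2})=o(1)$.

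\emph{Neutrality.} In the open boundary proof of Proposition \ref{L2_prop}, only frequencies with $|\theta|\leq\varepsilon_n$ and no bad cluster contribute in the limit. Those with more than $j_0$ clusters contribute an amount which tends to 0 as $j_0\to\infty$. One with at most $j_0$ clusters and total charge $q$ equals $\sum\pm\xi_i+q\Phi$. If $q\neq0$, then (\ref{far_field}) gives additional savings $\gg1$ away from its clusters, so these frequencies contribute $o(1)$. Only total charge 0 remains, and the bound of Proposition \ref{L2_prop} holds as on the torus.

Sums of atoms with total charge 0 have integer Laplacian, so the proof of Proposition \ref{profile_prop} applies unchanged. Hence $d_{\TV}(k)$ has the limit (\ref{bessel}), and $1+\chi^2(k)\to I_0(\sigma^2)$. As $\sigma\to0$, the limit (\ref{bessel}) is asymptotic to $\sigma^2/(2e)$, whereas the limit of the right side of (\ref{universal}) is asymptotic to $\sigma^2/(2\sqrt{2\pi})$. So (\ref{universal}) fails when $\sigma$ is small.
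\end{proof}

\end{document}
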